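# Short proofs, and a correction, of Matsumoto's rigidity theorems for λ-graph systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto [M] states three theorems characterising continuous orbit equivalence, eventual conjugacy and two-sided conjugacy of subshifts presented by λ-graph systems, in terms of groupoids and C\*-algebras. We give short proofs of the first two in full generality, without Weyl groupoids or any reconstruction theorem. The third cannot be proved as stated, because one implication fails for a graph with six vertices. We prove its remaining implications and two corrected equivalences. The main two-sided construction reduces to division with remainder.

## 1. Statements and previous work

### Setting

Throughout, $\mathfrak L,\mathfrak L_1,\mathfrak L_2$ are left-resolving λ-graph systems satisfying condition (I). We recall the definitions.

The system $\mathfrak L$ has finite vertex sets $V_l$ $(l\ge0)$, surjections $\iota:V_{l+1}\to V_l$, and edges from $V_l$ to $V_{l+1}$ labelled by a finite alphabet $\Sigma$. Every vertex emits an edge, and every vertex outside $V_0$ receives one.

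- *Left-resolving* means that at most one edge labelled $a$ ends at a vertex $w$. We write $a\cdot w$ for its source.
- The *local property* of a λ-graph system then says that, for $w\in V_l$ with $l\geq2$, $a\cdot w$ is defined if and only if $a\cdot\iota w$ is, and then $\iota(a\cdot w)=a\cdot\iota w$.
- *Condition (I)* says that every vertex emits two infinite paths with different label sequences.

Each letter acts continuously on a clopen subset of $\Omega=\varprojlim(V_l,\iota)$ by $(a\cdot\omega)^l=a\cdot\omega^{l+1}$. The path space
$$X=\{(a_j,\omega_j)_{j\ge1}\in(\Sigma\times\Omega)^{\mathbb N}: a_1\cdot\omega_1\text{ is defined and } a_{j+1}\cdot\omega_{j+1}=\omega_j\text{ for all }j\}$$
is compact, metrisable and zero-dimensional. The label map $\pi(x)=(a_j)_{j\geq1}$ maps $X$ onto the one-sided subshift $Y=X_\Lambda$. All shift maps are written $\sigma$. The inverse limits of $(X,\sigma)$ and $(Y,\sigma)$ are the two-sided spaces $\bar X$ and $\Lambda$, with label map $\bar\pi:\bar X\to\Lambda$. For a two-sided sequence, put $x^+=x_{[1,\infty)}$.

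The Hausdorff étale groupoid $G$ is the union of the open sets
$$G(k,l)=\{(x,k-l,z):\sigma^kx=\sigma^lz\},\qquad k,l\in\mathbb Z_+,$$
each topologised as a subset of $X\times X$. The element $(x,n,z)$ has range $r=x$, source $s=z$ and degree $c=n$. Put
$$\mathcal O_{\mathfrak L}=C_r^*(G),\qquad \mathcal D_{\mathfrak L}=C(X),\qquad \mathcal D_\Lambda=\{d\circ\pi:d\in C(Y)\}.$$
The gauge automorphism $\rho_t$, $|t|=1$, multiplies functions on $G$ by $t^c$.

The stabilisations are $\tilde X=X\times\mathbb Z_+$, $\tilde Y=Y\times\mathbb Z_+$, $\tilde\pi=\pi\times\mathrm{id}$, and
$$\tilde G=\{(\xi,n,\eta):\xi,\eta\in\tilde X,\ (P\xi,n,P\eta)\in G\}\cong G\times(\mathbb Z_+\times\mathbb Z_+),$$
where $P:\tilde X\to X$ is the projection. The open sets $\tilde G(k,l)$ are defined in the same way. Since $C_c(\tilde G)$ consists of the finite matrices over $C_c(G)$, we have $C_r^*(\tilde G)=\mathcal O_{\mathfrak L}\otimes\mathcal K$ and $C_0(\tilde X)=\mathcal D_{\mathfrak L}\otimes\mathcal C$. Here $\mathcal C$ is the diagonal of the compact operators $\mathcal K$. The degree is again $c=n$. This is the cocycle used in [M, §7], and it induces $\rho\otimes\mathrm{id}$.

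A groupoid isomorphism is *graded* if it preserves $c$. A C\*-isomorphism is *equivariant* if it intertwines the gauge actions.

**A *fibre* always means a fibre of $\pi$ or $\tilde\pi$.** A homeomorphism $h:X_1\to X_2$ *descends* if $\pi_2h=h_\Lambda\pi_1$ for a homeomorphism $h_\Lambda:Y_1\to Y_2$, and likewise for $\tilde X_1\to\tilde X_2$. The label maps are quotient maps. Hence $h$ descends exactly when it maps fibres onto fibres, and $\mathcal D_\Lambda$ and $\mathcal D_\Lambda\otimes\mathcal C$ consist of the $C_0$-functions constant on fibres.

The three relations of [M] are as follows.

- An *$(\mathfrak L_1,\mathfrak L_2)$-continuous orbit equivalence* is a homeomorphism $h:X_1\to X_2$ that descends and satisfies
$$\sigma^{k(x)}h(\sigma x)=\sigma^{l(x)}h(x)\tag{1}$$
for some continuous $k,l:X_1\to\mathbb Z_+$, together with the analogous condition for $h^{-1}$.
- It is an *$(\mathfrak L_1,\mathfrak L_2)$-eventual conjugacy* if one can take $l=k+1$ for both $h$ and $h^{-1}$.
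- An *$(\mathfrak L_1,\mathfrak L_2)$-conjugacy* is a conjugacy $\psi:\bar X_1\to\bar X_2$ with two properties. First, $\bar\pi_2\psi=\psi_\Lambda\bar\pi_1$ for a conjugacy $\psi_\Lambda:\Lambda_1\to\Lambda_2$. Second, for $\theta=\psi^{\pm1}$ and each $m$, there is $M$ such that $x_{[M,\infty)}$ determines $\theta(x)_{[m,\infty)}$.

### Results

**Theorem A** ([M, Theorems 1.2 and 1.3]). *The following are equivalent.*

- **(A1)** *There is an $(\mathfrak L_1,\mathfrak L_2)$-continuous orbit equivalence.*
- **(A2)** *There is an isomorphism of étale groupoids $G_1\to G_2$ whose unit map descends.*
- **(A3)** *There is an isomorphism $\mathcal O_{\mathfrak L_1}\to\mathcal O_{\mathfrak L_2}$ carrying $\mathcal D_{\Lambda_1}$ onto $\mathcal D_{\Lambda_2}$.*

*The same holds with "eventual conjugacy" in* (A1), *"graded isomorphism" in* (A2), *and "equivariant isomorphism" in* (A3).

Theorem 1.4 of [M] asserts that the following are equivalent.

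- **(B1)** There is an $(\mathfrak L_1,\mathfrak L_2)$-conjugacy.
- **(B2)** There is a graded isomorphism $\tilde G_1\to\tilde G_2$ whose unit map descends.
- **(B3)** There is an equivariant isomorphism $\mathcal O_{\mathfrak L_1}\otimes\mathcal K\to\mathcal O_{\mathfrak L_2}\otimes\mathcal K$ carrying $\mathcal D_{\Lambda_1}\otimes\mathcal C$ onto $\mathcal D_{\Lambda_2}\otimes\mathcal C$.

**Theorem B.** *We have* (B3) ⇔ (B2) ⇒ (B1). *However,* (B1) *implies neither* (B2) *nor* (B3), *even if the words "graded" and "equivariant" are deleted.*

One repair is to let the isomorphisms forget finitely many initial letters. Put $\mathcal D_\Lambda^{(n)}=\{d\circ\sigma^n\circ\pi:d\in C(Y)\}$.

- **(B2′)** There is a graded isomorphism $\tilde G_1\to\tilde G_2$, with unit map $h$, such that $\sigma^n\pi_2Ph$ and $\sigma^n\pi_1Ph^{-1}$ are constant on fibres for some $n$.
- **(B3′)** There is an equivariant isomorphism $\Phi:\mathcal O_{\mathfrak L_1}\otimes\mathcal K\to\mathcal O_{\mathfrak L_2}\otimes\mathcal K$ carrying $\mathcal D_{\mathfrak L_1}\otimes\mathcal C$ onto $\mathcal D_{\mathfrak L_2}\otimes\mathcal C$, with the following property for some $n$: the algebra $\Phi(\mathcal D_{\Lambda_1}\otimes\mathcal C)$ is stable under multiplication by $\mathcal D^{(n)}_{\Lambda_2}\otimes1$, and $\Phi^{-1}(\mathcal D_{\Lambda_2}\otimes\mathcal C)$ is stable under multiplication by $\mathcal D^{(n)}_{\Lambda_1}\otimes1$.

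The other repair is to strengthen the dynamical condition.

- **(B1⁺)** There are an $(\mathfrak L_1,\mathfrak L_2)$-conjugacy $\psi$ and continuous maps $u:X_1\to X_2$, $v:X_2\to X_1$ carrying fibres *onto* fibres, such that for some $k$ and all $x\in\bar X_1$, $y\in\bar X_2$,
$$\sigma^ku(x^+)=\sigma^k(\psi(x)^+),\qquad \sigma^kv(y^+)=\sigma^k(\psi^{-1}(y)^+).$$

**Theorem C.** *We have* (B1) ⇔ (B2′) ⇔ (B3′), *and* (B1⁺) ⇔ (B2) ⇔ (B3).

When both label maps are injective, as for edge shifts, (B2) and (B2′) coincide. The original statement therefore holds in that case.

### Previous work and what is new

For Markov shifts, the groupoid approach to orbit equivalence is due to Matsumoto and Matui [MM]. The two-sided theorem for Markov shifts is due to Cuntz and Krieger [CK] and Carlsen and Rout [CR]. The ungraded equivalence (A1) ⇔ (A3) first appeared in [M1].

The proofs in [M] rest on three things: the Kumjian–Renault reconstruction theory [K, R3], a relative commutant lemma from [M1], and the word combinatorics of [CR]. Carlsen, Ruiz, Sims and Tomforde [CRST] treat general local homeomorphisms, without label maps, using an extended Weyl groupoid. Brix and Carlsen [BC] treat a canonical cover of an arbitrary subshift and rely on [CRST] for reconstruction. These last two papers also cover non-free systems, which we do not consider.

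The simplifications here are the following.

1. One computation with supports (Proposition 3) gives every passage between groupoids and algebras: graded or not, stabilised or not. It also proves the commutant lemma.
2. The formula $(x,p)\mapsto(f(x),\,pN(x)+R(x))$ of Lemma 5 replaces the main construction of [M, §7]. That construction needs a relation on words, a proof of its transitivity, chosen partitions of $\mathbb Z_+$, and a long proof of bijectivity.
3. The two-sided converse uses compactness to produce an explicit inverse. No separate injectivity or surjectivity argument is needed.

To my knowledge, the counterexample in Theorem B and the two repairs in Theorem C are new. Viewing $G$ as a groupoid of germs, and studying supports of normalisers, are ideas of Renault [R2, R3]. Describing conjugacies of inverse limits by shift equivalences is an idea of Williams [W]. Restricting a stable isomorphism to level $0$ follows [CR].

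We use no lemma of [M]. Besides Baire's theorem and the fact that conjugacies of subshifts are sliding block codes [LM], we quote only the following basic fact [R1, Proposition II.4.2].

> For a second countable Hausdorff étale groupoid $H$, the inclusion $C_c(H)\subset C_0(H)$ extends to an injective contraction $C_r^*(H)\to C_0(H)$. Under it, $(ab)(\gamma)=\sum_{\alpha\beta=\gamma}a(\alpha)b(\beta)$ and $a^*(\gamma)=\overline{a(\gamma^{-1})}$.

## 2. Germs and algebras

For a word $\mu$, the *cylinder* $[\mu]\subset X$ is the clopen set of paths whose label begins with $\mu$.

**Lemma 1.**

(a) *The shift on $X$ is a surjective local homeomorphism, and $\sigma^{|\mu|}$ is injective on $[\mu]$.*

(b) *The paths whose labels are not eventually periodic are dense in $X$.*

*Proof.* (a) For $x=(a_j,\omega_j)_{j\geq 1}$, put $\omega_0=a_1\cdot\omega_1$. The preimages of $x$ are obtained by prefixing $(a,\omega_0)$, one for each letter $a$ such that $a\cdot\omega_0$ is defined. For each $a$ this is a clopen condition on $x$, and for each $x$ it holds for some $a$. This gives (a).

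(b) The sets $U=\{x\in[\mu]:\omega_k^l=w\}$, with $1\le k=|\mu|\le l$ and $w\in V_l$, form a basis. Suppose $U\ne\emptyset$. Take an infinite path from $w$, with labels $b_1,b_2,\dots$ and vertices $w_n\in V_{l+n}$.

Choose $\omega\in\Omega$ with $\omega^{l+n}=w_n$, and apply $b_n,\dots,b_1,\mu_k,\dots,\mu_1$ to it in turn. This gives a sequence of length $k+n$ satisfying the conditions that define $X$ and $U$. Letting $n\to\infty$, compactness gives a point of $U$ with label $\mu b_1b_2\cdots$.

By condition (I), $\pi$ is therefore not constant on $U$. So every fibre is closed and nowhere dense. There are only countably many eventually periodic sequences, and Baire's theorem gives (b). ∎

In the rest of this section, $H$ is either $G$ or $\tilde G$. We write $Z$ for its unit space and $\pi$ for its label map.

**Lemma 2.** *An open set $W\subset H$ on which $\pi r=\pi s$ consists of units.*

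*Proof.* Let $(x,k-l,z)\in G(k,l)$, and suppose that $\pi x=\pi z$ is not eventually periodic. Then $k=l$, so $x=z$ by Lemma 1(a). Since $s$ is open, Lemma 1(b) shows that such elements are dense in $W$. The unit space is closed, so it contains $W$. For $\tilde G$ the same argument applies, because equality of labels includes equality of the $\mathbb Z_+$-coordinates. ∎

An open bisection $U\subset H$ (an open set on which $r$ and $s$ are injective) defines a partial homeomorphism $\alpha_U=r\circ(s|_U)^{-1}$. If $\alpha_U=\alpha_V$, then $U^{-1}V$ consists of units by Lemma 2, so $U=V$. We may therefore identify $\gamma\in U$ with the germ of $\alpha_U$ at $s(\gamma)$.

Multiplication is then composition of germs. The topology also depends only on the set of germs: a basis consists of the sets $\{\gamma\in H:\gamma\text{ is a germ of }\alpha\}$, for partial homeomorphisms $\alpha$ of $Z$. Consequently:

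> **(G)** A homeomorphism $h:Z_1\to Z_2$ extends to an isomorphism $H_1\to H_2$ provided that $hH_1h^{-1}\subset H_2$ and $h^{-1}H_2h\subset H_1$, as sets of germs.

Put $A=C_r^*(H)$ and $D=C_0(Z)$. Let $B\subset D$ be the algebra of functions constant on fibres.

**Proposition 3.**

(a) *The commutant of $B$ in $A$ is $D$.*

(b) *A homeomorphism $h:Z_1\to Z_2$ extends to an isomorphism $H_1\to H_2$ if and only if $d\mapsto d\circ h^{-1}$ extends to an isomorphism $\Phi:A_1\to A_2$. The same holds for graded and equivariant isomorphisms.*

*Proof.* (a) For $a\in A$ and $b\in B$,
$$(ba-ab)(\gamma)=\big(b(r\gamma)-b(s\gamma)\big)a(\gamma).$$
If $a$ commutes with $B$, then $\pi r=\pi s$ on the open set $\{a\neq0\}$. So $a\in D$ by Lemma 2. The reverse inclusion holds because $D$ is abelian.

(b) An isomorphism $\varphi:H_1\to H_2$ induces $\Phi(a)=a\circ\varphi^{-1}$, which is equivariant if $\varphi$ is graded.

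Conversely, let $\Phi$ be given. Identify $Z_1$ with $Z_2$ by $h$, so that $\Phi$ fixes $D$. Let $U\subset H_1$ be a compact open bisection of constant degree $n$; such sets cover $H_1$. The element $T=\Phi(1_U)$ inherits from $1_U$ the relations
$$dT=T\,(d\circ\alpha_U)\quad(d\in D),\qquad T^*T=1_{s(U)},$$
where $d\circ\alpha_U$ is extended by zero.

Let $W$ be the open set $\{T\ne0\}\subset H_2$. The first relation gives $d(r\gamma)=(d\circ\alpha_U)(s\gamma)$ for all $\gamma\in W$ and $d\in D$. Hence $s(W)\subset s(U)$ and $r=\alpha_U\circ s$ on $W$. So $W$ consists of germs of $\alpha_U$.

The second relation gives $\sum_{s\gamma=x}|T(\gamma)|^2=1$ for each $x\in s(U)$. So every germ of $\alpha_U$ occurs in $W$, and $W=U$ as sets of germs.

Thus $H_1\subset H_2$. By symmetry and (G), $h$ extends to an isomorphism. If $\Phi$ is equivariant, then $\rho_t(T)=t^nT$ for all $t$. Hence $c=n$ on $W$, and the isomorphism is graded. ∎

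**Proof of (A2) ⇔ (A3) and (B2) ⇔ (B3), with or without gradings.** By (a), an isomorphism carrying $B_1$ onto $B_2$ carries $D_1$ onto $D_2$. It therefore acts on $D_1$ as $d\mapsto d\circ h^{-1}$ for some homeomorphism $h$. A map of this form carries $B_1$ onto $B_2$ exactly when $h$ maps fibres onto fibres. Now apply (b). ∎

**Proof of (B2′) ⇔ (B3′).** Let $h$ and $\Phi$ be related as in (b). Then $\Phi(B_1)$ consists of the $C_0$-functions that are constant on the $h$-images of fibres. A bounded continuous function multiplies this algebra into itself exactly when it too is constant on those images. Apply this to the functions $d\circ\sigma^n\pi_2P$ with $d\in C(Y_2)$, and argue symmetrically for $h^{-1}$. ∎

## 3. The one-sided theorems

**Proof of (A1) ⇔ (A2).** The germ of $\sigma$ at $x\in X_1$ is $e_x=(\sigma x,-1,x)$, and these germs generate $G_1$.

Suppose (1) holds. Since $k$ and $l$ are locally constant,
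$$h\,e_x\,h^{-1}=\big(h(\sigma x),\,k(x)-l(x),\,h(x)\big)\in G_2 .$$
So $hG_1h^{-1}\subset G_2$. By symmetry and (G), $h$ extends to an isomorphism. If $l=k+1$, this isomorphism preserves the degrees of the generators, so it is graded.

Conversely, let $\varphi:G_1\to G_2$ be an isomorphism with unit map $h$. The map $x\mapsto\varphi(e_x)$ is continuous. Hence $X_1$ has a finite clopen partition such that each piece is mapped into a single $G_2(k,l)$. This defines continuous functions $k,l$ satisfying (1). If $\varphi$ is graded, then $k-l=-1$. The same argument applies to $\varphi^{-1}$.

The requirement that $h$ descend is the same in (A1) and (A2). This completes the proof of Theorem A. ∎

## 4. The counterexample

Take vertices $p_i,q_i$ for $i=1,2,3$, with indices modulo $3$, and labelled edges
$$p_i\xrightarrow{\ 0\ }p_i,\qquad p_i\xrightarrow{\ a_i\ }q_i,\qquad q_i\xrightarrow{\ b_i\ }p_{i+1}.$$
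This is the first labelling. The second is obtained by replacing both $b_1$ and $b_2$ by a single letter $b$.

In each labelling, the edges entering any vertex have distinct labels, and so do the edges leaving it. Repeating the graph at every level, with $\iota=\mathrm{id}$, gives left-resolving λ-graph systems $\mathfrak L_1$ and $\mathfrak L_2$. They satisfy condition (I), since every vertex leads to some $p_i$, which emits two different letters. Both $X_1$ and $X_2$ are the one-sided edge shift of the graph, and both $\bar X_1$ and $\bar X_2$ are its two-sided edge shift.

**(B1) holds.** Let $\psi$ be the identity, and let $\psi_\Lambda$ replace $b_1$ and $b_2$ by $b$. In a point of $\Lambda_2$, each $b$ is preceded by $a_1$ or $a_2$, which determines the lost index. So $\psi_\Lambda$ is a conjugacy, and $\bar\pi_2\psi=\psi_\Lambda\bar\pi_1$.

**(B2) fails.** A homeomorphism $\tilde X_1\to\tilde X_2$ that descends maps fibres bijectively onto fibres. So $\pi_1$ and $\pi_2$ would have the same set of fibre cardinalities.

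- In the first labelling, $000\cdots$ labels exactly three paths. Any other label sequence contains a letter carried by only one edge. That edge and the labels determine the path in both directions. So every fibre of $\pi_1$ has **one or three** points.
- In the second labelling, $b000\cdots$ labels exactly **two** paths, starting at $q_1$ and $q_2$.

Hence no such homeomorphism exists. The grading was not used, so by §2 condition (B3) fails as well, even without equivariance. This proves the negative part of Theorem B. ∎

**Remark.** The gap in [M, §7] is the definition $\tilde h=\xi$. The map $\xi$ constructed there is defined on $\tilde X_1$, not on $\tilde Y_1$. Its second coordinate depends on a vertex of the path as well as on the label, so it need not descend.

Minimality of the presentations does not help. Our graphs are strongly connected, and each vertex is the only possible endpoint of some word. They are therefore the left Fischer covers of two conjugate irreducible sofic shifts. So the example also bears on [M2, Theorem 1.5], which asserts the same implication for minimal presentations.

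## 5. The two-sided theorems

A *shift equivalence of lag $2k$* will mean a pair of continuous maps $f:X_1\to X_2$ and $g:X_2\to X_1$ that commute with $\sigma$, carry fibres *into* fibres, and satisfy $gf=\sigma^{2k}$ and $fg=\sigma^{2k}$.

**Lemma 4.** *If $\psi$ is an $(\mathfrak L_1,\mathfrak L_2)$-conjugacy, then for all large $k$ the formulas*
$$f(x^+)=\sigma^k(\psi(x)^+),\qquad g(y^+)=\sigma^k(\psi^{-1}(y)^+)\tag{2}$$
*define a shift equivalence of lag $2k$. Every shift equivalence of lag $2k$ has this form.*

*Proof.* Let $\theta$ be one of $\psi^{\pm1},\psi_\Lambda^{\pm1}$. For large $k$, the sequence $\sigma^k(\theta(x)^+)=\theta(\sigma^kx)^+$ depends only on $x^+$. This holds for $\psi^{\pm1}$ by definition, and for $\psi_\Lambda^{\pm1}$ because they are sliding block codes.

The maps $x\mapsto x^+$ are onto by Lemma 1(a), hence are quotient maps. We thus obtain continuous maps $f,g,f_\Lambda,g_\Lambda$ commuting with $\sigma$, with $\pi_2f=f_\Lambda\pi_1$ and $\pi_1g=g_\Lambda\pi_2$. Formula (2) gives $gf=\sigma^{2k}$ and $fg=\sigma^{2k}$.

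Conversely, a shift equivalence induces maps $\bar f,\bar g$ of the inverse limits, where $\sigma$ is invertible. Then $\psi=\sigma^{-k}\bar f$ and $\sigma^{-k}\bar g$ are mutually inverse conjugacies satisfying (2). We have $\psi(x)_{[m,\infty)}=f(x_{[m-k,\infty)})$, and similarly for $\psi^{-1}$. Finally, $f$ and $g$ induce continuous maps between $Y_1$ and $Y_2$ satisfying the same identities. The same construction applied to these gives $\psi_\Lambda$. ∎

Every shift equivalence of lag $2k$ has the following property:
$$f\text{ and }g\text{ are surjective, open, and injective on cylinders of length }2k.\tag{3}$$
Surjectivity and injectivity on cylinders follow from Lemma 1(a) and the two identities. Openness follows from $f(U)=fg(g^{-1}U)=\sigma^{2k}(g^{-1}U)$, and symmetrically for $g$.

**Lemma 5** (division with remainder). *Let $Z$ be a compact space with a clopen partition $Z_1,\dots,Z_m$. Let $F:Z\to X$ be a continuous open surjection that is injective on each $Z_j$. For $z\in Z_j$, put*
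$$N(z)=\#\{i:F(z)\in F(Z_i)\},\qquad R(z)=\#\{i<j:F(z)\in F(Z_i)\}.$$
*Then*
$$\hat F(z,p)=\big(F(z),\;pN(z)+R(z)\big)$$
*is a homeomorphism $Z\times\mathbb Z_+\to X\times\mathbb Z_+$.*

*Proof.* The sets $F(Z_i)$ are clopen, so $N$ and $R$ are locally constant. Hence $\hat F$ is continuous and open. On each set $F^{-1}(x)$, the function $N$ equals the cardinality of that set, and $R$ is a bijection onto $\{0,\dots,N-1\}$. So $\hat F$ is bijective, by division with remainder. ∎

**Lemma 6.** *Let $(f,g)$ be a shift equivalence of lag $2k$. Let $h:\tilde X_1\to\tilde X_2$ be a homeomorphism with $\sigma^aPh=\sigma^bfP$ for some $a,b\geq0$. Then $(\xi,n,\eta)\mapsto(h\xi,n,h\eta)$ is a graded isomorphism $\tilde G_1\to\tilde G_2$.*

*Proof.* Applying $\sigma^bf$ to the equation $\sigma^iP\xi=\sigma^jP\eta$ shows that the map sends $\tilde G_1(i,j)$ into $\tilde G_2(i+a,j+a)$. Applying $g\sigma^a$ to $\sigma^iPh\xi=\sigma^jPh\eta$ shows that the inverse formula sends $\tilde G_2(i,j)$ into $\tilde G_1(i+b+2k,\,j+b+2k)$. Both maps are continuous on these open sets, and both preserve products and degrees. ∎

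**Proof of (B1) ⇒ (B2′).** Take $(f,g)$ from Lemma 4. By (3), Lemma 5 applies to $f$ and the partition into cylinders of length $2k$. Put $h=\hat f$. Then
$$Ph=fP,\qquad\sigma^{2k}Ph^{-1}=gP.$$
By Lemma 6, $h$ extends to a graded isomorphism. Since $f$ and $g$ carry fibres into fibres, the two identities give (B2′) with $n=2k$. ∎

**Proof of (B2′) ⇒ (B1) and (B2) ⇒ (B1⁺).** Let $\varphi:\tilde G_1\to\tilde G_2$ be a graded isomorphism with unit map $h$. Put
$$u(x)=Ph(x,0),\qquad v(y)=Ph^{-1}(y,0).$$
As $x$ ranges over $X_1$, the elements
$$\varphi\big((x,0),1,(\sigma x,0)\big)\qquad\text{and}\qquad\varphi^{-1}\big((u(x),0),0,h(x,0)\big)$$
form compact sets of degree $1$ and $0$, respectively. The elements of degree $j\geq0$ are the increasing union of the open sets $\tilde G(k+j,k)$. So for all large $k$, the two compact sets lie in $\tilde G_2(k+1,k)$ and $\tilde G_1(k,k)$. This says that
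$$\sigma^{k+1}u=\sigma^ku\sigma,\qquad\sigma^kvu=\sigma^k.$$
By symmetry, for large $k$ the same holds with $u$ and $v$ exchanged. Thus $f=\sigma^ku$ and $g=\sigma^kv$ commute with $\sigma$, and
$$gf=\sigma^kgu=\sigma^{2k}vu=\sigma^{2k}.$$
Likewise $fg=\sigma^{2k}$.

Under (B2′), take $k\ge n$. Then $f$ and $g$ carry fibres into fibres, and Lemma 4 gives (B1).

Under (B2), the maps $u$ and $v$ already carry fibres onto fibres. Lemma 4 and (2) then give (B1⁺), and in particular (B1). ∎

This completes Theorem B and the first half of Theorem C. One implication remains.

**Proof of (B1⁺) ⇒ (B2).** Increase $k$ if necessary. By Lemma 4, $(f,g)=(\sigma^ku,\sigma^kv)$ is a shift equivalence of lag $2k$.

By (3), $u$ is injective on cylinders of length $2k$. It is also open, because locally it is $f$ followed by a local inverse of $\sigma^k$. The same holds for $v$.

Partition $Z=X_1\sqcup X_2$ into the cylinders $Z_j$ of length $2k$ of the two summands. Lemma 5 applies to the surjections
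$$F_1=\mathrm{id}\sqcup v:Z\to X_1,\qquad F_2=u\sqcup\mathrm{id}:Z\to X_2.$$
Each $Z_j$ is a union of fibres, and $F_i$ maps fibres onto fibres. So each $F_i(Z_j)$ is a union of fibres. The functions $N$ and $R$ belonging to $F_i$ are therefore constant on fibres, and $\hat F_i$ maps fibres onto fibres. Hence the homeomorphism $h=\hat F_2\hat F_1^{-1}$ descends.

Finally, $\sigma^{2k}F_2=\sigma^kfF_1$. On $X_1$ this follows from $f=\sigma^ku$, and on $X_2$ from $\sigma^kfv=fg=\sigma^{2k}$. So $\sigma^{2k}Ph=\sigma^kfP$, and Lemma 6 extends $h$ to a graded isomorphism. ∎

## References

- **[BC]** K. A. Brix and T. M. Carlsen, *C\*-algebras, groupoids and covers of shift spaces*, Trans. Amer. Math. Soc. Ser. B 7 (2020), 134–185.
- **[CK]** J. Cuntz and W. Krieger, *A class of C\*-algebras and topological Markov chains*, Invent. Math. 56 (1980), 251–268.
- **[CR]** T. M. Carlsen and J. Rout, *Diagonal-preserving gauge-invariant isomorphisms of graph C\*-algebras*, J. Funct. Anal. 273 (2017), 2981–2993.
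- **[CRST]** T. M. Carlsen, E. Ruiz, A. Sims and M. Tomforde, *Reconstruction of groupoids and C\*-rigidity of dynamical systems*, Adv. Math. 390 (2021); arXiv:1711.01052.
- **[K]** A. Kumjian, *On C\*-diagonals*, Canad. J. Math. 38 (1986), 969–1008.
- **[LM]** D. Lind and B. Marcus, *An Introduction to Symbolic Dynamics and Coding*, Cambridge University Press, 1995.
- **[M]** K. Matsumoto, *A groupoid approach to C\*-algebras associated with λ-graph systems and continuous orbit equivalence of subshifts*, arXiv:1803.08654.
- **[M1]** K. Matsumoto, *Orbit equivalence of one-sided subshifts and the associated C\*-algebras*, Yokohama Math. J. 56 (2010); arXiv:0709.1185.
- **[M2]** K. Matsumoto, *Simple purely infinite C\*-algebras associated with normal subshifts*, arXiv:2003.11711.
- **[MM]** K. Matsumoto and H. Matui, *Continuous orbit equivalence of topological Markov shifts and Cuntz–Krieger algebras*, Kyoto J. Math. 54 (2014), 863–877.
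- **[R1]** J. Renault, *A Groupoid Approach to C\*-Algebras*, Lecture Notes in Math. 793, Springer, 1980.
- **[R2]** J. Renault, *Cuntz-like algebras*, in Operator Theoretical Methods (Timişoara, 1998), Theta, 2000, 371–386.
- **[R3]** J. Renault, *Cartan subalgebras in C\*-algebras*, Irish Math. Soc. Bull. 61 (2008), 29–63.
- **[W]** R. F. Williams, *Classification of one dimensional attractors*, in Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 341–361.
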